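\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bp}{\mathfrak{p}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sX}{\mathcal{X}}
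\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\et}{\textnormal{\'et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title[Perfectoid and lim-perfectoid injectivity]{On the difference between perfectoid and lim-perfectoid injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that perfectoid injectivity and lim-perfectoid injectivity are not equivalent. These two mixed characteristic analogues of $F$-injective and Du Bois singularities were introduced by Bhatt, Ma, Patakfalvi, Schwede, Tucker, Waldron, and Witaszek, who expected them to agree. Specifically, for every prime $p$ we construct a four-dimensional normal quasi-Gorenstein local domain $(R,\m)$ of mixed characteristic $(0,p)$ such that $H^i_\m(R) \to H^i_\m(R_{\perfd})$ is injective for all $i$, while a single non-zero class in $H^4_\m(R)$ vanishes in the local cohomology of every perfectoid $R$-algebra. A five-dimensional example has algebraically closed residue field. Our main tool is an identity in mod $p$ \'etale cohomology which makes this class a multiple of the Kummer class of a unit. The same identity shows that a quasi-Gorenstein lim-perfectoid injective ring need not be lim-perfectoid pure.
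\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A Noetherian local ring $(R,\m)$ of prime characteristic $p>0$ is called $F$-injective if Frobenius acts injectively on its local cohomology \cite{Fedder}. Equivalently, the maps $H^i_\m(R) \to H^i_\m(R_{\perf})$ to the local cohomology of the perfection are injective. The corresponding singularities of complex varieties are the Du Bois singularities \cite{SchwedeDB}, which are characterized by the injectivity of the maps $H^i_\m(R) \to H^i_\m(\underline{\Omega}^0_R)$. The two targets are of a different nature: $R_{\perf}$ is an ordinary ring, whereas $\underline{\Omega}^0_R$ is a complex.

In mixed characteristic both kinds of target are available, and so Bhatt, Ma, Patakfalvi, Schwede, Tucker, Waldron, and Witaszek give two definitions in \cite{BMPSTWW}. They call $R$ \emph{perfectoid injective} if there is a perfectoid $R$-algebra $B$ such that $H^i_\m(R) \to H^i_\m(B)$ is injective for all $i$. They call $R$ \emph{lim-perfectoid injective} if the same holds with $B$ replaced by the derived limit
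\[
R_{\perfd} = \varprojlim_{R \to B} B
\]
of all perfectoid $R$-algebras. Requiring that $R \to B$ or $R \to R_{\perfd}$ be pure leads in the same way to \emph{perfectoid pure} and \emph{lim-perfectoid pure} rings.

Let us review what is known about the relation between these definitions. Perfectoid injective rings are clearly lim-perfectoid injective, and in characteristic $p$ both conditions reduce to $F$-injectivity. For complete intersections all four notions coincide \cite[Theorem A]{BMPSTWW}, the point being that $R_{\perfd}$ is then Cohen--Macaulay. In the introduction to \cite{BMPSTWW}, the authors state their expectation that the two forms of injectivity are equivalent in general, and likewise the two forms of purity. The matter has practical consequences, because some constructions naturally produce the limit version. This is the case for the section rings studied by Ishizuka and Yoshikawa \cite{IY}, which go beyond complete intersections.

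In this paper, we show that the expected equivalence fails for injectivity in every residue characteristic.

\begin{mainthm}
Let $p$ be a prime and let $d \in \{4,5\}$. There is a normal quasi-Gorenstein local domain of dimension $d$, essentially of finite type and flat over a complete discrete valuation ring of mixed characteristic $(0,p)$, with the following properties.
\begin{description}
\item[(Theorem \ref{thm:liminjective})] It is lim-perfectoid injective.
\item[(Theorem \ref{thm:notinjective})] It is not perfectoid injective. More precisely, a fixed non-zero class in its top local cohomology maps to zero in the local cohomology of every perfectoid algebra over it.
\end{description}
When $d=5$, the residue field is $\overline{\F}_p$.
\end{mainthm}

The rings are easy to describe. Let $E$ be the canonical lift of an ordinary elliptic curve, with scalars extended to a sufficiently large discrete valuation ring $V$. Take a line bundle $L$ of degree one on $E$ and two line bundles $Q$ and $N$ of order $p$, where $Q$ remains non-trivial on the special fiber and $N$ becomes trivial there. Our examples are localizations of
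\[
\bigoplus_{n \geq 0,\; j \in \Z} H^0\big(E \times_V E,\; (L \boxtimes L^p)^n \otimes (Q \boxtimes N)^j\big).
\]
See Setting \ref{set:main} for the precise choices. A trivialization of $(Q \boxtimes N)^p$ is a unit $u$ of this ring, and this unit is responsible for the discrepancy.

For a quasi-Gorenstein ring, $F$-injectivity implies $F$-purity \cite{Fedder}, and the same proof shows that perfectoid injectivity implies perfectoid purity. Our examples show that the limit versions behave differently.

\vskip 6pt
\noindent
{\bf Theorem \ref{thm:notpure}.} {\it The rings in the Main Theorem are not lim-perfectoid pure.}
\vskip 6pt

\noindent
In particular, we do not settle whether the two forms of purity agree; see Section \ref{sec:speculation}.

The proofs are organized around two questions concerning a generator $\xi$ of $H^2(E \times_V E, \O)$.
\begin{enumerate}
\item Why should $\xi$ become divisible on every perfectoid algebra?
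\item How can the limit of these algebras detect a class that none of them detects?
\end{enumerate}
Modulo $p$, the class $\xi$ is the cup product $x_1 \cup x_2$ of two \'etale classes. In Section \ref{sec:kummer} we show that, on the generic fiber of the punctured cone,
\begin{equation}
\label{eq:introrelation}
x_1 \cup x_2 = \pm\, x_1 \cup (u),
\end{equation}
where $(u)$ is the Kummer class of $u$. This Kummer class is defined on the entire cone. It therefore almost vanishes in the coherent cohomology of a perfectoid algebra, which answers question (1). On the other hand, $R_{\perfd}$ has cohomology in positive degrees, where Kummer classes can survive. In Section \ref{sec:perfectoidization} we answer question (2) by writing down one perfectoid algebra $B$ and one automorphism $g$ such that the complex $[B \xrightarrow{g-1} B]$ detects all of the top local cohomology.

\begin{remark}
The bundle $N$ comes from a homomorphism $\Z/p \to \mu_p$ which is an isomorphism on the generic fiber and zero on the special fiber. Such homomorphisms are a known source of discrepancies between the mod $p$ cohomology of the two fibers; see Bhatt--Morrow--Scholze \cite[Section 2]{BMS} and Li--Liu \cite{LiLiu}. Our rings also have $F$-pure special fiber. Normal $\mathbb{Q}$-Gorenstein domains which have $F$-pure special fiber but are not perfectoid pure appear in \cite{Deformation}.
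\end{remark}

\section{Notation, perfectoid rings, and canonical lifts}
\label{sec:notation}

\subsection{Basic conventions and notation}

We fix a prime $p$ and write $k = \overline{\F}_p$ and $W = W(k)$. For a complex $M$, the symbol $M/p$ denotes $M \otimes^{\mathbf{L}}_{\Z} \Z/p$. We write $\Tot(B^\bullet)$ for the complex associated to a cosimplicial module $B^\bullet$.

If $I$ is an ideal of a Noetherian ring $R$ and $M$ is a complex of $R$-modules, then $\RG_I(M)$ is computed by the \v{C}ech complex on generators of $I$. Setting $U = \Spec R \setminus V(I)$, there is an exact triangle
\begin{equation}
\label{eq:triangle}
\RG_I(M) \to M \to \RG(U, M).
\end{equation}
The cohomology $H^*(U,M)$ is a module over $H^*(U,\O_U)$, functorially in $M$, and it commutes with filtered colimits in $M$. We have $\RG_{(p)}(M) = M \otimes^{\mathbf{L}}_{\Z} (\Z[1/p]/\Z)[-1]$. Consequently, if $p \in I$, a map which is a quasi-isomorphism modulo $p$ induces a quasi-isomorphism on $\RG_I$.

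\subsection{Perfectoidization}

Perfectoid rings are understood in the sense of \cite[Definition 3.5]{BMS}. For a Noetherian local ring $(R,\m)$ with $p \in \m$, the complex of $R$-modules $R_{\perfd}$ has the two descriptions
\[
R_{\perfd} \simeq \varprojlim_{R \to B} B \simeq \RG_{\mathrm{arc}}(\Spf R, \O),
\]
where the derived limit is taken over the category of perfectoid $R$-algebras \cite[Sections 1 and 3]{BMPSTWW}. We use one consequence of each.

\begin{itemize}
\item[(1)] If $g$ is an automorphism of a perfectoid $R$-algebra $B$, then the natural map from $R$ to the complex $[B \xrightarrow{g-1} B]$, placed in degrees $0$ and $1$, factors through $R_{\perfd}$. Indeed, this complex is the derived limit of the diagram given by the action of $\Z$ on $B$.
\item[(2)] There is a cosimplicial perfectoid $R$-algebra $B^\bullet$ with $R_{\perfd} \simeq \Tot(B^\bullet)$. Indeed, perfectoid rings form a basis for the arc-topology, and on them $\O$ is a sheaf without higher cohomology \cite[Section 8.2]{BS}. One may thus take any arc-hypercover by perfectoid rings.
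\end{itemize}

\begin{definition}\cite{BMPSTWW}
A Noetherian local ring $(R,\m)$ with $p \in \m$ is
\begin{itemize}
\item \emph{perfectoid injective} if, for some perfectoid $R$-algebra $B$, the maps $H^i_\m(R) \to H^i_\m(B)$ are injective for all $i$;
\item \emph{lim-perfectoid injective} if the maps $H^i_\m(R) \to H^i_\m(R_{\perfd})$ are injective for all $i$;
\item \emph{lim-perfectoid pure} if $R \to R_{\perfd}$ is a filtered colimit of split maps $R \to M_\alpha$ in the derived $\infty$-category of $R$.
\end{itemize}
\end{definition}

Perfect rings are perfectoid, so $F$-pure local rings are perfectoid injective. We will need the following inversion of adjunction theorem, although only for cones over elliptic curves.

\begin{theorem}\cite[Theorem B]{BMPSTWW}
\label{thm:inversion}
Let $(A,\n)$ be a Noetherian local complete intersection of residue characteristic $p$, and let $f \in \n$ be a non-zerodivisor. If $A/fA$ is perfectoid injective, then so is $A$.
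\end{theorem}

\subsection{Generic fibers of perfectoid rings}
\label{sec:genericfibers}

Let $B$ be a perfectoid ring. The following facts can be found in \cite[Lemmas 3.9 and 3.21]{BMS} and \cite[Section 2.1]{CS}. The ring $B$ is reduced, and some unit multiple $\varpi$ of $p$ has a compatible system of $p$-power roots. We have
\[
J_B := \sqrt{pB} = \textstyle\bigcup_r \varpi^{1/p^r} B .
\]
The ring $B[1/p]$ is a (possibly zero) perfectoid Tate ring, and $J_B$ maps isomorphically onto its set of topologically nilpotent elements. In particular $J_B$ is $p$-torsion free. Finally, for $f \in B$, the $p$-adic completion $B\langle 1/f \rangle$ of $B[1/f]$ is again perfectoid.

Let $\sX_B = \Spa(B[1/p], B^+)$, where $B^+$ is the integral closure of the image of $B$. On its \'etale site we have the sheaf $\O^+$ and the ideal $\O^{\circ\circ} = \bigcup_r \varpi^{1/p^r} \O^+$ of topologically nilpotent functions. Sending a point $x$ to the prime $\{b \in B : |b(x)| < 1\}$ defines the specialization morphism of ringed sites
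\[
s \colon (\sX_{B,\et}, \O^+) \to (\Spec B, \O).
\]

\begin{lemma}
\label{lem:pushforward}
The complex $\mathbf{R}s_*(\O^{\circ\circ}/p)$ is the quasi-coherent sheaf associated to $J_B/p$.
\end{lemma}

\begin{proof}
For $f \in B$, the preimage of $D(f)$ is the affinoid perfectoid space $\{|f| \geq 1\}$, whose ring of functions is $B\langle 1/f \rangle[1/p]$. The higher \'etale cohomology of $\O^+$ on such a space is killed by every $\varpi^{1/p^r}$; see \cite[Proposition 7.13]{ScholzePerfectoid} and \cite[Theorem 6.3]{ScholzeDiamonds}. Now $\O^{\circ\circ}$ is the colimit of copies of $\O^+$ along multiplication by the elements $\varpi^{1/p^r - 1/p^{r+1}}$. Hence $\O^{\circ\circ}$ has no higher cohomology on $s^{-1}D(f)$, and
\[
\RG(s^{-1}D(f), \O^{\circ\circ}/p) = J_{B\langle 1/f \rangle}/p .
\]
Since perfectoid rings are reduced, $J_B$ and $J_{B \langle 1/f \rangle}$ are likewise the colimits of copies of $B$ and $B\langle 1/f \rangle$ along the same elements. It follows that $J_{B\langle 1/f \rangle}/p = (J_B/p)[1/f]$.
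\end{proof}

\subsection{Canonical lifts}
\label{sec:canonical}

Fix an ordinary elliptic curve $E_k$ over $k$ and let $E$ be its canonical lift to $W$. By \cite[Appendix, Theorem 1]{MS}, the absolute Frobenius of $E_k$ lifts to a morphism $\Phi \colon E \to E$ lying over the Frobenius of $W$, and restriction gives an isomorphism of groups
\[
\{ M \in \Pic E : \Phi^* M \cong M^p \} \xrightarrow{\ \sim\ } \Pic E_k .
\]
We may therefore choose line bundles $L$ and $Q$ on $E$ such that $L$ has degree one, both $Q$ and $Q|_{E_k}$ have order exactly $p$, and there are isomorphisms
\begin{equation}
\label{eq:frobiso}
\Phi^* L \cong L^p, \qquad \Phi^* Q \cong Q^p .
\end{equation}
After scaling by units of $W$, these reduce to the canonical isomorphisms modulo $p$. We also fix a trivialization of $Q^p$.

Since $E_k$ is ordinary, it has a tower of connected \'etale $\Z/p^m$-covers. Finite \'etale covers of $E$ and of $E_k$ form equivalent categories, so this tower lifts to
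\[
\cdots \to E_2 \to E_1 \to E_0 = E .
\]
Let $\gamma$ denote a compatible system of generators of the Galois groups. By the same equivalence, $\Phi$ extends uniquely to a lift of Frobenius on each $E_m$, and these extensions commute with $\gamma$ and with the transition maps.

Let $x \in H^1_{\et}(E, \F_p)$ be the class of $E_1 \to E$. By the Artin--Schreier sequence, its image in $H^1(E, \O_E/p) = H^1(E_k, \O_{E_k})$ is non-zero. We fix a lift $a \in H^1(E, \O_E)$ of this image. It is a basis of $H^1(E,\O_E)$ over $W$.

\section{A cone over a product of elliptic curves}
\label{sec:cone}

\subsection{The construction}

On the generic fiber of $E$, the bundle $Q$ together with the trivialization of $Q^p$ defines a class $y$ in $H^1_{\et}(-,\mu_p)$. Over an algebraic closure of $W[1/p]$, the group $H^2_{\et}(-,\mu_p)$ of this curve is generated by $c_1(L)$, because $L$ has degree one. Thus $x \cup y$ becomes a multiple of $c_1(L)$ over some finite extension, and the following choices are possible.

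\begin{setting}
\label{set:main}
Let $K$ be a finite extension of $W[1/p]$, with ring of integers $V$ and uniformizer $\pi$, such that
\begin{itemize}
\item[(i)] $V$ contains a primitive $p$-th root of unity $\zeta$;
\item[(ii)] $\pi \notin pV$; and
\item[(iii)] $x \cup y$ is a multiple of $c_1(L)$ in $H^2_{\et}(E_K, \mu_p)$.
\end{itemize}
Let $N$ be the sheaf on $E_V$ consisting of the functions $h$ on $(E_1)_V$ with $\gamma h = \zeta^{-1} h$. By \'etale descent $N$ is a line bundle, and multiplication identifies $N^j$ with the sheaf of functions satisfying $\gamma h = \zeta^{-j} h$. In particular $N^p = \O$. Put
\[
X = E_V \times_V E_V, \qquad \sL = L \boxtimes L^p, \qquad \sQ = Q \boxtimes N,
\]
and consider the bigraded ring
\[
R = \bigoplus_{n \geq 0,\; j \in \Z} R_{n,j}, \qquad R_{n,j} = H^0(X, \sL^n \otimes \sQ^j).
\]
The trivializations of $Q^p$ and $N^p$ give a unit $u \in R_{0,p}$. We write
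\[
R_+ = \bigoplus_{n>0,\; j \in \Z} R_{n,j}, \qquad \bp = \pi R + R_+, \qquad U = \Spec R \setminus V(R_+).
\]
Finally, $a_1, a_2 \in H^1(X,\O_X)$ denote the pullbacks of $a$ from the two factors, and $\xi = a_1 a_2$. Thus $\xi$ is a basis of $H^2(X,\O_X)$.
\end{setting}

\noindent
{\scshape Convention:} For the rest of the paper we work in Setting \ref{set:main}, and $\m$ denotes a prime ideal of $R$ containing $\bp$. We set $d = \dim R_\m$.

\vskip 6pt
The local rings $R_\m$ are the examples of the Main Theorem.

\begin{lemma}
\label{lem:cohomology}
For all $n, j \in \Z$, the $V$-modules $H^i(X, \sL^n \otimes \sQ^j)$ are free. They vanish except in the following cases: $n>0$ and $i=0$; $n<0$ and $i=2$; $n=0$ and $p \mid j$.
\end{lemma}

\begin{proof}
For $n \neq 0$, the bundle is ample or anti-ample on an abelian scheme of relative dimension two. For $n=0$ and $p \mid j$ it is trivial. For $n=0$ and $p \nmid j$, the bundle $Q^j|_{E_k}$ is non-trivial of degree zero. Hence $\RG(E,Q^j) = 0$, and we conclude by the K\"unneth formula.
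\end{proof}

\begin{proposition}
\label{prop:ring}
The ring $R$ is a normal quasi-Gorenstein domain, flat and of finite type over $V$, and
\begin{equation}
\label{eq:torusbundle}
U = \Spec_X \bigoplus_{n,j \in \Z} \sL^n \otimes \sQ^j .
\end{equation}
Furthermore, either $\m = \bp$ and $d=4$, or $\m = \bp + (u-c)$ for some $c \in W^\times$ and $d=5$. In the second case $R/\m = k$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cohomology}, we have $R/R_+ = V[u^{\pm 1}]$. The scheme $P = \Spec_X \bigoplus_{j \in \Z} \sQ^j$ is a $\mathbb{G}_m$-torsor over $X$, so it is integral and smooth over $V$. The unit $u$ makes $P$ finite over $X \times_V \Spec V[u^{\pm 1}]$. Hence $P$ is projective over $V[u^{\pm 1}]$, the pullback of $\sL$ to $P$ is ample, and $R$ is its section ring. It follows that $R$ is a finitely generated normal domain, flat over $V$, and that \eqref{eq:torusbundle} holds.

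By \eqref{eq:torusbundle}, $U$ is a $\mathbb{G}_m^2$-torsor over $X$. So $U$ is smooth of relative dimension four over $V$ and has trivial canonical bundle. As $R$ is normal and $V(R_+)$ has codimension three, $\omega_R \cong R$. The remaining assertions follow from $R/\bp = k[u^{\pm 1}]$.
\end{proof}

\subsection{Local cohomology}

Applying $\RG_{(p)}$ to \eqref{eq:triangle} gives an exact triangle
\begin{equation}
\label{eq:ptriangle}
\RG_\bp(M) \to \RG_{(p)}(M) \to \RG_{(p)}\RG(U,M)
\end{equation}
for every complex $M$ of $R$-modules. By Lemma \ref{lem:cohomology} and \eqref{eq:torusbundle}, the only non-zero modules $H^i_\bp(R)$ are
\begin{align}
H^3_\bp(R) &= \bigoplus_{l \in \Z} H^1(X,\O_X)\, u^l \otimes_V K/V, \label{eq:H3} \\
H^4_\bp(R) &= \bigoplus_{n \leq 0,\; j \in \Z} H^2(X, \sL^n \otimes \sQ^j) \otimes_V K/V. \label{eq:H4}
\end{align}
We will be particularly interested in the class
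\[
\eta = \xi \otimes \frac{\pi}{p} \in H^4_\bp(R),
\]
which has bidegree $(0,0)$ and is non-zero by Setting \ref{set:main}(ii). The inclusion $\Z/p \cong \frac{1}{p}\Z/\Z \subseteq \Z[1/p]/\Z$ and the boundary map of \eqref{eq:ptriangle} define a map
\[
\delta \colon H^2(U, M/p) \to H^3\big(\RG_{(p)}\RG(U,M)\big) \to H^4_\bp(M)
\]
which is natural in $M$. For $M = R$, it sends $\pi\xi$ to $\eta$.

We next pass from $\bp$ to $\m$. There is a natural map
\[
\theta \colon H^i_\bp(M) \to H^{i+d-4}_\m(M_\m).
\]
If $\m = \bp$, it is the localization map. If $\m = \bp + (u-c)$, it is division by $u-c$ followed by the boundary map $H^i_\bp(M)[1/(u-c)] \to H^{i+1}_\m(M)$. In the lemma below, a \emph{graded} $R$-module is one carrying a $\Z[1/p]$-grading compatible with the grading of $R$ by $j$.

\begin{lemma}
\label{lem:localize}
\begin{itemize}
\item[(a)] If a map $M \to M'$ of complexes of graded $R$-modules is injective on $H^i_\bp$, then $H^{i+d-4}_\m(M_\m) \to H^{i+d-4}_\m(M'_\m)$ is injective.
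\item[(b)] We have $H^i_\m(R_\m) = 0$ unless $i \in \{d-1,d\}$.
\item[(c)] The class $\theta(\eta) \in H^d_\m(R_\m)$ is non-zero.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $\m = \bp$. Then (a) and (b) follow from the exactness of localization. The annihilator of $\eta$ is a proper bihomogeneous ideal, and every bihomogeneous element outside of $\bp$ is a unit. So this annihilator lies in $\bp$, which gives (c).

Suppose now that $\m = \bp + (u-c)$. Let $h$ be a non-zero element of a graded module. Since $u$ is a unit of positive degree and $c$ is a unit of degree zero, the highest and lowest components of $h$ give two distinct non-zero components of $(u-c)h$. Hence $u-c$ is a non-zerodivisor on every graded module, and it divides no non-zero homogeneous element. The first property shows that $H^1_{(u-c)}$ is exact on graded modules, and that $H^{i+1}_\m(M) = H^1_{(u-c)}(H^i_\bp(M))$ for every graded complex $M$. This gives (a) and (b), and the second property gives (c).
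\end{proof}

\section{The Kummer class and perfectoid algebras}
\label{sec:kummer}

\subsection{An identity in \'etale cohomology}

Over $K$, we use $\zeta$ to identify $\mu_p$ with $\F_p$. Let $x_1, x_2 \in H^1_{\et}(U_K, \F_p)$ be the pullbacks of $x$ from the two factors of $X$. Let $(u) \in H^1_{\et}(\Spec R[1/p], \F_p)$ be the Kummer class of the unit $u$.

\begin{lemma}
\label{lem:identity}
In $H^2_{\et}(U_K,\F_p)$, we have $x_1 \cup x_2 = \pm\, x_1 \cup (u)$.
\end{lemma}

\begin{proof}
Recall that $H^1_{\et}(-,\mu_p)$ classifies line bundles with a trivialization of their $p$-th power. By its construction, $N$ is induced from the $\Z/p$-torsor $E_1 \to E$ along $1 \mapsto \zeta^{\pm 1}$, so its class on $E_K$ is $\pm x$. Thus the class of the pair $(\sQ,u)$ is $y_1 \pm x_2$, where $y_1$ is the pullback of $y$ from the first factor. By \eqref{eq:torusbundle}, the bundle $\sQ$ is tautologically trivial on $U$, and there the trivialization of $\sQ^p$ becomes the function $u$. Therefore
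\begin{equation}
\label{eq:degreeone}
y_1 \pm x_2 = \pm (u) \quad \text{in } H^1_{\et}(U_K,\F_p).
\end{equation}

The bundle $\sL = L \boxtimes L^p$ is trivial on $U$ as well. Modulo $p$, its first Chern class is the pullback of $c_1(L)$ from the first factor, so this pullback vanishes on $U_K$. Setting \ref{set:main}(iii) now gives $x_1 \cup y_1 = 0$ on $U_K$. Taking the cup product of \eqref{eq:degreeone} with $x_1$ completes the proof.
\end{proof}

We now transport this identity to coherent cohomology. By allowing cosimplicial algebras, we can treat $R_{\perfd}$ and individual perfectoid algebras at once.

\begin{proposition}
\label{prop:relation}
Let $B^\bullet$ be a cosimplicial perfectoid $R$-algebra and set $T = \Tot(B^\bullet)$. Then there is a class $\kappa \in H^1(T/p)$ such that
\[
\pi\xi = a_1 \cdot \kappa|_U \quad \text{in } H^2(U, T/p).
\]
If $B^\bullet$ is a cosimplicial algebra over $R[w]/(w^p-u)$, then one may take $\kappa = 0$.
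\end{proposition}

\begin{proof}
The spaces $\sX_{B^n}$ of Section \ref{sec:genericfibers} form a simplicial adic space $\sX$. Specialization gives a morphism of ringed sites $s \colon (\sX_{\et}, \O^+) \to (\Spec R, \O)$. Put
\[
\sU = s^{-1}(U), \qquad \sM = \O^{\circ\circ}/p, \qquad M = \Tot(J_{B^\bullet}/p).
\]
By Lemma \ref{lem:pushforward}, $\mathbf{R}s_*\sM$ is the complex of quasi-coherent sheaves associated to $M$. Hence
\[
H^*(\sX,\sM) = H^*(M) \qquad \text{and} \qquad H^*(\sU,\sM) = H^*(U,M),
\]
and the second identification is linear over $H^*(U,\O_U)$.

There are also natural maps $\sX \to \Spec R[1/p]$ and $\sU \to U_K$, sending a valuation to its support. Pulling back along the second and applying $\F_p \to \O^+/p$ gives a ring homomorphism
\[
\nu \colon H^*_{\et}(U_K,\F_p) \to H^*(\sU, \O^+/p).
\]
We claim that $\nu(x_i)$ is the reduction of $s^*a_i$. Let $U_i \to U$ be the \'etale $\Z/p$-torsor obtained by pulling back $E_1 \to E$ from the $i$-th factor. The reduction of $a_i$ classifies the $\O_U/p$-torsor of local sections $h$ of $\O_{U_i}/p$ with $\gamma h = h+1$. The class $\nu(x_i)$ has the same description, using $\O^+/p$ on the pullback of $U_i$ to $\sU$. Since $U_i$ is finite over $U$, its local functions pull back to sections of $\O^+$. This yields a map between the two torsors and proves the claim.

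Lemma \ref{lem:identity} now shows that
\begin{equation}
\label{eq:adicrelation}
s^*\xi = \pm\, s^*a_1 \cdot \nu\big((u)\big) \quad \text{in } H^2(\sU,\O^+/p).
\end{equation}
As $(u)$ is defined on all of $\Spec R[1/p]$, the class $\nu((u))$ is the restriction of a class $\kappa_0 \in H^1(\sX,\O^+/p)$. The sheaf $\sM$ is an $\O^+/p$-module, and $\pi$ is a global section of it. Multiplying this section by \eqref{eq:adicrelation} gives
\[
\xi \cdot \pi = a_1 \cdot (\pm \kappa_0\, \pi)|_U \quad \text{in } H^2(U,M),
\]
where $\pm\kappa_0\,\pi \in H^1(\sX,\sM) = H^1(M)$. Let $\kappa$ be the image of this class under the map $M \to T/p$ induced by $J_{B^\bullet} \subseteq B^\bullet$. This proves the first statement. In the situation of the second, $\sX \to \Spec R[1/p]$ factors through a scheme on which $(u)$ vanishes, so $\kappa_0 = 0$.
\end{proof}

\subsection{Failure of perfectoid injectivity and of lim-perfectoid purity}

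\begin{theorem}
\label{thm:notinjective}
The non-zero class $\theta(\eta) \in H^d_\m(R_\m)$ maps to zero in $H^d_\m(B)$ for every perfectoid $R_\m$-algebra $B$. In particular, $R_\m$ is not perfectoid injective.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:relation} to the constant cosimplicial algebra $B$. The complex $B/p$ has cohomology only in degrees $-1$ and $0$, so $\kappa = 0$. Thus $\pi\xi$ vanishes in $H^2(U,B/p)$. Since $\delta$ and $\theta$ are natural, $\theta(\eta) = \theta\delta(\pi\xi)$ vanishes in $H^d_\m(B)$. It is non-zero in $H^d_\m(R_\m)$ by Lemma \ref{lem:localize}(c).
\end{proof}

\begin{theorem}
\label{thm:notpure}
The ring $R_\m$ is not lim-perfectoid pure.
\end{theorem}

\begin{proof}
Write $(R_\m)_{\perfd} \simeq \Tot(B^\bullet)$ and let $\kappa$ be as in Proposition \ref{prop:relation}. Suppose that $R_\m \to (R_\m)_{\perfd}$ is a filtered colimit of split maps $R_\m \to M_\alpha$. For some $\alpha$, the class $\kappa$ lifts to a class $\kappa_\alpha \in H^1(M_\alpha/p)$ satisfying $\pi\xi = a_1 \cdot \kappa_\alpha|_U$ in $H^2(U,M_\alpha/p)$. A retraction $M_\alpha \to R_\m$ sends $\kappa_\alpha$ into $H^1(R_\m/p) = 0$, and it commutes with multiplication by $a_1$. Hence $\pi\xi = 0$ in $H^2(U,R_\m/p)$. Applying $\theta\delta$ contradicts Lemma \ref{lem:localize}(c).
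\end{proof}

The next statement should be compared with Theorem \ref{thm:liminjective} below. Together they show that adjoining a $p$-th root of a unit can destroy lim-perfectoid injectivity.

\begin{corollary}
The local ring $R' = R_\m[w]/(w^p-u)$ is not lim-perfectoid injective.
\end{corollary}

\begin{proof}
Since $R'$ is finite and free over $R_\m$, the class $\theta(\eta)$ remains non-zero in $H^d_\m(R')$. It vanishes in $H^d_\m(R'_{\perfd})$ by the second statement of Proposition \ref{prop:relation}.
\end{proof}

\section{The behavior of local cohomology under perfectoidization}
\label{sec:perfectoidization}

It remains to show that $R_\m$ is lim-perfectoid injective. By Lemma \ref{lem:localize}(b) there are two degrees to consider, and we begin with the top one.

\subsection{A perfectoid algebra with an automorphism}

Let $C$ be the completion of an algebraic closure of $K$, with ring of integers $\O_C$. Using the tower of Section \ref{sec:canonical}, form the $p$-torsion free $W$-algebra
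\[
S = \bigoplus_{n \geq 0,\; j \in \Z}\ \varinjlim_m\, H^0\big(E \times_W E_m,\ (L \boxtimes L^p)^n \otimes (Q \boxtimes \O)^j\big).
\]
Here we suppress pullbacks to $E_m$ from the notation. Pulling back by $\Phi \times \Phi$ and applying \eqref{eq:frobiso} defines a ring endomorphism $\phi$ of $S$. It multiplies bidegrees by $p$, commutes with the action of $\gamma$ on the second factor, and reduces to Frobenius modulo $p$. Set
\[
S_\infty = \varinjlim\, (S \xrightarrow{\phi} S \xrightarrow{\phi} \cdots), \qquad A = S_\infty \otimes_W \O_C,
\]
where $W$ acts through the initial copy of $S$. We grade these rings by $\Z[1/p]^2$ so that the initial copy of $S$ keeps its grading.

Choose a homomorphism $\chi \colon \Z[1/p] \to \mu_{p^\infty}(\O_C)$ with $\chi(1) = \zeta$. Define an $\O_C$-algebra automorphism $g$ of $A$ by
\[
g(h) = \chi(j)\, \gamma(h) \qquad \text{for } h \text{ of bidegree } (n,j).
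\]
Sections of $N^j$ are functions on $(E_1)_V$ on which $\gamma$ acts by $\zeta^{-j}$. Hence pullback defines a bigraded ring homomorphism $R \to A$ whose image is fixed by $g$. We obtain a complex of bigraded $R$-modules
\[
D = [A \xrightarrow{\ g-1\ } A]
\]
in degrees $0$ and $1$, together with a map $R \to D$.

\begin{lemma}
\label{lem:factor}
For every $i$, the map $H^i_\m(R_\m) \to H^i_\m(D_\m)$ factors through $H^i_\m((R_\m)_{\perfd})$.
\end{lemma}

\begin{proof}
The ring $A$ is $p$-torsion free, and $A/p = (S/p)_{\perf} \otimes_k \O_C/p$. Thus the $p$-th power map $A/p^{1/p}A \to A/pA$ is bijective. Both properties pass to the localization $A_\m = A \otimes_R R_\m$. By \cite[Lemma 3.10]{BMS}, the $p$-adic completion $B$ of $A_\m$ is therefore perfectoid. The automorphism $g$ extends to an $R_\m$-algebra automorphism of $B$, so the map $R_\m \to [B \xrightarrow{g-1} B]$ factors through $(R_\m)_{\perfd}$. Finally, the map from $D_\m$ to this complex is a quasi-isomorphism modulo $p$, so it induces isomorphisms on $H^i_\m$.
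\end{proof}

\subsection{The top local cohomology}

Let $X_W = E \times_W E$. Let $Y \to X_W$ be the inverse limit of the schemes $E \times_W E_m$, taken along both the covering maps and the iterates of $\Phi \times \Phi$. It is affine over $X_W$, flat over $W$, and carries an action of $\gamma$.

\begin{lemma}
\label{lem:descent}
The natural map
\[
\RG(X_W,\O) \to \fib\big(\gamma - 1 \colon \RG(Y,\O) \to \RG(Y,\O)\big)
\]
is a quasi-isomorphism modulo $p$.
\end{lemma}

\begin{proof}
The special fiber of $Y$ is a pro-\'etale $\Z_p$-torsor $q \colon Y_k \to (X_k)_{\perf}$. The sequence
\[
0 \to \O_{(X_k)_{\perf}} \to q_*\O_{Y_k} \xrightarrow{\ \gamma-1\ } q_*\O_{Y_k} \to 0
\]
is exact. Indeed, we may check this after the faithfully flat base change $q$. It then reduces to the fact that the difference operator on locally constant functions $\Z_p \to \F_p$ is surjective and has the constants as its kernel. So modulo $p$, the target of our map is $\RG((X_k)_{\perf},\O)$. This agrees with $\RG(X_k,\O)$, because Frobenius acts bijectively on the cohomology of the structure sheaf of the ordinary abelian surface $X_k$.
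\end{proof}

\begin{proposition}
\label{prop:top}
The map $H^4_\bp(R) \to H^4_\bp(D)$ is injective.
\end{proposition}

\begin{proof}
The kernel is a bigraded $R$-submodule. By Serre duality and Lemma \ref{lem:cohomology}, the multiplication pairing
\[
R_{n,j} \times H^2(X, \sL^{-n} \otimes \sQ^{-j}) \to H^2(X,\O_X)
\]
is perfect over $V$ for all $n \geq 0$ and all $j$. In view of \eqref{eq:H4}, every non-zero bihomogeneous element of $H^4_\bp(R)$ thus has a non-zero multiple of bidegree $(0,0)$. It suffices to prove injectivity in this bidegree.

We compute $\RG(U,-)$ using bihomogeneous generators of $R_+$. For integers $n \geq 0$ and $j$, the component $A_{n,j}$ is the module of sections of the pullback of $\sL^n \otimes \sQ^j$ to $Y \otimes_W \O_C$. Consequently, if $f \in R_+$ is bihomogeneous and $X_f \subseteq X$ is the affine open set where it does not vanish, then $A[1/f]_{0,0}$ is the ring of functions on the preimage of $X_f$ in $Y \otimes_W \O_C$. In bidegree $(0,0)$ the automorphism $g$ is just $\gamma$. Therefore
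\[
\RG(U,D)_{0,0} \simeq \fib\big(\gamma-1 \colon \RG(Y,\O) \to \RG(Y,\O)\big) \otimes_W \O_C .
\]
By Lemma \ref{lem:descent}, the map $\RG(X,\O_X) \otimes_V \O_C \to \RG(U,D)_{0,0}$ is a quasi-isomorphism modulo $p$. It follows that
\[
H^3\big(\RG_{(p)}\RG(U,D)\big)_{0,0} \cong H^2(X,\O_X) \otimes_V C/\O_C .
\]

Since $D$ lies in degrees $0$ and $1$, the complex $\RG_{(p)}(D)$ has no cohomology above degree $2$. So \eqref{eq:ptriangle} identifies the left side of the last display with $H^4_\bp(D)_{0,0}$. The map in question is thus, in bidegree $(0,0)$, the natural map
\[
H^2(X,\O_X) \otimes_V K/V \to H^2(X,\O_X) \otimes_V C/\O_C,
\]
which is injective.
\end{proof}

\subsection{Restriction to elliptic curves}

The remaining local cohomology module is already detected by an ordinary perfectoid algebra. To see this, we restrict to two curves and appeal to Theorem \ref{thm:inversion}.

\begin{lemma}
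\label{lem:curves}
There are a finite extension of discrete valuation rings $V \subseteq V'$, elliptic curves $Z_1, Z_2$ over $V'$ with ordinary special fibers, and morphisms $f_i \colon Z_i \to X_{V'}$ such that
\begin{itemize}
\item[(a)] $f_i^*\sQ$ is trivial;
\item[(b)] $f_i^*\sL \cong \O_{Z_i}(e_i z_i)$ for some integer $e_i > 0$ and some $z_i \in Z_i(V')$; and
\item[(c)] $(f_1^*, f_2^*) \colon H^1(X_{V'},\O) \to H^1(Z_1,\O) \oplus H^1(Z_2,\O)$ is an isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\iota_1, \iota_2 \colon E_V \to X$ be the inclusion of $E_V \times \{0\}$ and the diagonal. In the bases $(a_1,a_2)$ and $(a,a)$, the map $(\iota_1^*,\iota_2^*)$ on $H^1(-,\O)$ is $(\alpha,\beta) \mapsto (\alpha, \alpha+\beta)$. It is therefore an isomorphism.

We have $\iota_1^*\sQ \cong Q$ and $\iota_2^*\sQ \cong Q \otimes N$. Since $\zeta \equiv 1$ modulo $\pi$, the bundle $N$ is trivial on the special fiber. So each $\iota_i^*\sQ$ is a $p$-torsion section of the dual curve $E_V^\vee$ which is non-zero on the special fiber, and it generates an \'etale subgroup $G_i \cong \Z/p$. Let $h_i \colon Z_i \to E_V$ be the isogeny dual to $E_V^\vee \to E_V^\vee/G_i$. Then $h_i^*\iota_i^*\sQ$ is trivial. Moreover, $h_i^*$ acts on $H^1(-,\O)$ as the differential of the \'etale isogeny $E_V^\vee \to E_V^\vee/G_i$, which is an isomorphism. Thus the morphisms $f_i = \iota_i \circ h_i$ satisfy (a) and (c).

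Each $f_i$ is finite, so $e_i = \deg f_i^*\sL$ is positive. Multiplication by $e_i$ on $Z_i^\vee$ is finite and surjective, so (b) holds after a finite extension of $V$.
\end{proof}

\begin{proposition}
\label{prop:lower}
There is a perfectoid $R_\m$-algebra $B$ such that $H^{d-1}_\m(R_\m) \to H^{d-1}_\m(B)$ is injective.
\end{proposition}

\begin{proof}
Keep the notation of Lemma \ref{lem:curves}, and let $\pi'$ be a uniformizer of $V'$ and $K'$ its fraction field. For $i=1,2$, put
\[
A_i = \Big( \bigoplus_{n \geq 0} H^0(Z_i, \O(n z_i)) \Big)[v^{\pm 1}].
\]
By (a) and (b) of that lemma, $f_i^*$ defines a ring homomorphism $R \to A_i$ sending $R_{n,j}$ into $H^0(Z_i,\O(n e_i z_i))\,v^j$. Large powers of $\sL$ are globally generated, so the radical of $R_+A_i$ is the ideal of elements of positive degree in $n$. As in \eqref{eq:H3}, we find
\[
H^3_\bp(A_i) = \bigoplus_{n \leq 0,\; j \in \Z} H^1(Z_i,\O(n z_i))\, v^j \otimes_{V'} K'/V'.
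\]
Since $u$ maps to $v^p$ times a unit of $V'$, Lemma \ref{lem:curves}(c) and \eqref{eq:H3} show that $H^3_\bp(R) \to H^3_\bp(A_1 \times A_2)$ is injective. By Lemma \ref{lem:localize}(a), so is
\begin{equation}
\label{eq:tocurves}
H^{d-1}_\m(R_\m) \to H^{d-1}_\m\big((A_1)_\m\big) \oplus H^{d-1}_\m\big((A_2)_\m\big).
\end{equation}

The map $R/\bp = k[u^{\pm 1}] \to A_i/\sqrt{\bp A_i} = k[v^{\pm 1}]$ is finite and purely inseparable. Hence exactly one prime $\n_i$ of $(A_i)_\m$ contains $\m$. Writing $A_i'$ for the local ring at $\n_i$, we have $H^{d-1}_\m((A_i)_\m) = H^{d-1}_{\n_i}(A_i')$.

The section ring of $\O(z_i)$ is the hypersurface over $V'$ defined by a Weierstrass equation in variables of weights $1$, $2$, and $3$. Its reduction modulo $\pi'$ is a section ring of an ordinary elliptic curve. Such a curve is Frobenius split, so this reduction is $F$-pure. It follows that $A_i'$ is a complete intersection and that $A_i'/\pi'A_i'$ is $F$-pure. By Theorem \ref{thm:inversion}, there is a perfectoid $A_i'$-algebra $B_i$ such that $H^{d-1}_{\n_i}(A_i') \to H^{d-1}_{\n_i}(B_i)$ is injective. In view of \eqref{eq:tocurves}, we may take $B = B_1 \times B_2$.
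\end{proof}

Combining the two degrees gives the positive half of our result.

\begin{theorem}
\label{thm:liminjective}
The ring $R_\m$ is lim-perfectoid injective.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:localize}(b), only the degrees $d-1$ and $d$ need to be considered. In degree $d-1$ we apply Proposition \ref{prop:lower}, noting that $R_\m \to B$ factors through $(R_\m)_{\perfd}$. In degree $d$, Proposition \ref{prop:top} and Lemma \ref{lem:localize}(a) show that $H^d_\m(R_\m) \to H^d_\m(D_\m)$ is injective. This map factors through $H^d_\m((R_\m)_{\perfd})$ by Lemma \ref{lem:factor}.
\end{proof}

The Main Theorem now follows from Proposition \ref{prop:ring} and Theorems \ref{thm:notinjective} and \ref{thm:liminjective}, taking $\m = \bp$ for $d=4$ and $\m = \bp + (u-1)$ for $d=5$.

\section{Further speculation about perfectoid singularities}
\label{sec:speculation}

Our examples are not Cohen--Macaulay, and the argument depends on this. The identity \eqref{eq:introrelation} expresses a class in top local cohomology in terms of a non-zero class one degree lower.

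\begin{question}
Is every Cohen--Macaulay lim-perfectoid injective local ring perfectoid injective?
\end{question}

The same feature prevents our rings from being lim-perfectoid pure, as we saw in the proof of Theorem \ref{thm:notpure}. The other half of the expectation in \cite{BMPSTWW} is therefore left open.

\begin{question}
Is every lim-perfectoid pure local ring perfectoid pure?
\end{question}

Finally, we used the ramification of $V$ in two places: to define $N$ when $p$ is odd, and to know that $\eta \neq 0$. We do not know whether it can be avoided.

\begin{question}
Suppose that $R$ is a $p$-torsion free local ring such that $R/pR$ is reduced. If $R$ is lim-perfectoid injective, must it be perfectoid injective?
\end{question}

\end{document}
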